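\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PM}{\mathrm{PM}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sdp}{sdp}

\title{A short proof that matching needs large symmetric SDPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Braun17} proved that symmetric semidefinite programs (SDPs) for
perfect matching on $n$ vertices need exponential size, even to achieve an
approximation factor $1-\varepsilon/(n-1)$ with $\varepsilon<1$. Their
argument combines a theorem on subgroups of small index in the alternating
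group, a degree bound for derivations in the matching ideal, and Grigoriev's
lower bound for the $\mathrm{MOD}_2$ principle. We give a short proof that
needs none of the three and quotes nothing deeper than SDP duality. It yields
the explicit bound $2^{n/32}$, and it allows the symmetry to act through any
orthogonal representation.

The idea is to hold one matching fixed and let the odd set vary. Both halves
of the argument then come down to polynomials in one variable.
\end{abstract}

\section{Introduction}

Lower bounds on formulations of the matching problem begin with
\citet{Yannakakis91}, who ruled out symmetric linear programs of
subexponential size. \citet{Rothvoss14} extended this to all linear programs.
For semidefinite programs (SDPs), whose size is the order of the matrix
variable, the symmetric case was settled by \citet{Braun17}:

\begin{theorem}
\label{thm:informal}
Symmetric SDP formulations of perfect matching on $n$ vertices require size
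$2^{\Omega(n)}$.
\end{theorem}

Their proof studies functions on the set of perfect matchings, and much of it
is spent on the algebraic relations among these functions. However, the slack
of an odd-set inequality has two arguments, a matching and a vertex set, and
vertex sets of a fixed size are far easier to handle than matchings. We show
that working in the second argument makes the theorem elementary.

\subsection*{Related work}

\citet{Lee14} and \citet{Fawzi15} introduced the strategy of converting a
small symmetric SDP into a sum of squares of low degree. To carry it out for
matching, \citet{Braun17} take three steps. They use the description of
subgroups of small index in $A_n$ \citep{Dixon96} to show that the functions
being squared have low degree in the edge variables. They then prove, by an
induction based on the theorem of \citet{Edmonds65}, that low-degree
identities on perfect matchings have low-degree derivations. Finally, a
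substitution produces a low-degree refutation of the $\mathrm{MOD}_2$
equations, which \citet{Grigoriev01b} had excluded by a reduction from Tseitin
systems on expanders. \citet{Potechin19} later obtained this last bound from
a general theorem on symmetric systems; that replaces one ingredient and
leaves the other two.

Recently \citet{OpenAI26} proved an exponential bound with no symmetry
assumption, for every fixed $\varepsilon<1$ and all sufficiently large $n$.
That much deeper result rests on a local averaging estimate, a splitting lemma
for psd matrices, a Fourier concentration theorem, and a parity functional on
an expander. Several devices used below also occur there: fixing a matching
and varying the cut, building cuts from single vertices and whole matching
edges, and bounding the dimension of an invariant space by counting sign
patterns under disjoint transpositions.

Our other tools have precedents too, although we prove them all.
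Lemma~\ref{lem:sos} transposes the square root argument of
\citet[Lemma~2.3]{Braun17} and uses invariant subspaces as in
\citet{Fawzi15}. Lemma~\ref{lem:degree} is a weak form of the classical
eigenspace decomposition of the Johnson scheme; see \citet{Delsarte73} and
\citet{Filmus16}. Lemma~\ref{lem:gram} is an easy case of the positivity of
the knapsack moments of \citet{Grigoriev01a}. Passing to homogeneous
polynomials and expanding in the matrices $\binom{|I\cap J|}{i}$ is a standard
way to treat such moments, used for example by \citet{Meka15}. Averaging down
to one variable is due to \citet{Minsky69}, and \citet{Lee16} apply it to
knapsack. Extrapolating from an odd number of crossing edges to none goes back
to \citet{Yannakakis91}; see also \citet{Kaibel12}.

\subsection*{Contribution}

We reprove the main theorem of \citet[Theorem~3.10]{Braun17}, with an explicit
constant and under a weaker symmetry hypothesis.

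\begin{theorem}
\label{thm:intro}
Let $n\ge4$ be even and let $0\le\varepsilon<1$. No symmetric SDP formulation
of size less than $2^{n/32}$ approximates perfect matching on $n$ vertices
within a factor $1-\varepsilon/(n-1)$.
\end{theorem}

The case $n=2$ has to be left out of any such statement, since there is then
only one matching and size one suffices.

The proof runs as follows. Fix a perfect matching $M$ and an odd $m$ close to
$n/4$, and let $t(U)$ count the edges of $M$ inside an $m$-element vertex set
$U$. The dual solutions of the SDP express $c-t(U)$, for some $c<m/2$, as a
sum of squares of functions of $U$. If the SDP is small, a finite difference
shows that these functions have low degree. Averaging over sets with $t(U)=t$
then gives a polynomial identity in $t$. At $t=m/2$ one side is negative,
while Vandermonde's identity shows that the other is nonnegative.

What is new is this route, on which the three steps above are not needed. The
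finite difference takes the place of the group theory. Derivations never
arise, because we only average an identity over actual sets. The
$\mathrm{MOD}_2$ lower bound gives way to the one-line
computation~\eqref{eq:gram}.

\section{Symmetric SDP formulations}
\label{sec:sdp}

In this section we fix the model and extract a sum of squares from the dual of
a symmetric SDP.

Throughout, $n\ge4$ is even, $K_n$ is the complete graph on
$[n]=\{1,\dots,n\}$, and $E[U]$ is the set of edges inside $U\subseteq[n]$.
We write $\Omega_m$ for the family of $m$-element subsets of $[n]$. The
alternating group $A_n$ acts on perfect matchings, and it acts transitively on
$\Omega_m$. A vector space $V$ of real functions on $\Omega_m$ is
\emph{invariant} if it contains $U\mapsto h(\sigma U)$ for all $h\in V$ and
$\sigma\in A_n$. The problem $\PM(n)$ asks, given an edge set $F$, to maximize
$f_F(M)=|M\cap F|$ over the perfect matchings $M$ of $K_n$.

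\begin{definition}[Symmetric SDP formulation]
\label{def:sdp}
Let $L$ be an affine space of real symmetric $d\times d$ matrices and let $Q$
be the set of positive semidefinite (psd) matrices in $L$. An \emph{SDP
formulation} of $\PM(n)$ of size $d$ consists of such a set $Q$, a matrix
$X^M\in Q$ for each perfect matching $M$, and an affine function $w^F$ for
each edge set $F$, such that $w^F(X^M)=f_F(M)$. Its value on $F$ is
$\sdp(F)=\sup_{X\in Q}w^F(X)$.

The formulation is \emph{symmetric} if there is a homomorphism $\rho$ from
$A_n$ to the orthogonal $d\times d$ matrices such that
\[
  X^{\sigma M}=\sigma\cdot X^M\quad\text{for all $\sigma$ and $M$,}
  \qquad\text{where }\sigma\cdot X=\rho(\sigma)X\rho(\sigma)^{\mathsf T}.
\]
\end{definition}

Every $A_n$-coordinate-symmetric formulation of \citet{Braun17} is symmetric
in this sense, with permutation matrices $\rho(\sigma)$. We will not need
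their further symmetry conditions on $L$ and on the $w^F$.

We use strong duality in the following standard form
\citep[Theorem~2.4.1]{BenTal01}: if $Q$ contains a positive definite matrix
and an affine function $w$ has finite supremum $c$ on $Q$, then there is a psd
matrix $Y$ with
\begin{equation}
\label{eq:dual}
  c-w(X)=\Tr[YX]\qquad\text{for all }X\in Q.
\end{equation}
As usual, it is enough that $Q$ be nonempty. Indeed, let $X_0\in Q$ have
maximum rank and let $R$ be its range. Every $X\in Q$ has its range inside
$R$, since otherwise $(X+X_0)/2\in Q$ would have larger rank. So we may apply
duality on $R$, where $X_0$ is positive definite, and extend $Y$ by zero.

\begin{lemma}[Sum of squares in the vertex set]
\label{lem:sos}
Consider a symmetric SDP formulation of $\PM(n)$ of size $d$, and a set
$U_0\in\Omega_m$ for which $c=\sdp(E[U_0])$ is finite. There is an invariant
space $V$ of functions on $\Omega_m$, with $\dim V\le d^2$, such that for
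every perfect matching $M$ the function $U\mapsto c-|M\cap E[U]|$ is a sum of
squares of elements of $V$.
\end{lemma}

\begin{proof}
Take $Y$ from~\eqref{eq:dual} for $w=w^{E[U_0]}$. If $\sigma\in A_n$ maps
$U_0$ to $U$, then
\[
  \Tr[(\sigma\cdot Y)X^M]=\Tr[YX^{\sigma^{-1}M}]
  =c-|\sigma^{-1}M\cap E[U_0]|=c-|M\cap E[U]|.
\]
Let $Y^U$ be the average of $\sigma\cdot Y$ over all such $\sigma$. It is psd,
and $Y^{\tau U}=\tau\cdot Y^U$ for all $\tau\in A_n$. The psd square root
commutes with orthogonal conjugation, so
$\sqrt{Y^{\tau U}}=\tau\cdot\sqrt{Y^U}$. Hence the $d^2$ entries of
$\sqrt{Y^U}$, as functions of $U$, span an invariant space $V$. Finally,
\[
  c-|M\cap E[U]|=\Tr[Y^UX^M]
  =\sum_{i,j\in[d]}\Bigl(\sqrt{Y^U}\sqrt{X^M}\Bigr)_{ij}^2,
\]
and for fixed $M$ every entry of $\sqrt{Y^U}\sqrt{X^M}$ belongs to $V$.
\end{proof}

\section{The perfect matching problem}
\label{sec:matching}

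We now show that the space $V$ must be large when $c<m/2$. For a vertex $v$,
let $x_v(U)$ be $1$ if $v\in U$ and $0$ otherwise. A function on $\Omega_m$
has \emph{degree at most $k$} if it agrees on $\Omega_m$ with a polynomial of
degree at most $k$ in $x_1,\dots,x_n$.

\subsection{Small invariant spaces have low degree}

An invariant space is described by a single univariate polynomial. The degree
of this polynomial bounds the degrees in the space from above and its
dimension from below.

\begin{lemma}
\label{lem:degree}
Let $1\le m\le n/4$ and let $V\ne\{0\}$ be an invariant space of functions on
$\Omega_m$. There is an integer $0\le k\le m$ such that every function in $V$
has degree at most $k$ and $\dim V\ge\binom{n/2}{k}$.
\end{lemma}

\begin{proof}
Let $P$ be the matrix of the orthogonal projection onto $V$, with rows and
columns indexed by $\Omega_m$. As $V$ is invariant,
$P_{\sigma T,\sigma U}=P_{T,U}$ for all $\sigma\in A_n$. If
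$|T\cap U|=|T'\cap U'|$, then some permutation maps $(T,U)$ to $(T',U')$, and
we can make it even by first swapping two vertices outside $T\cup U$ if
necessary. Thus $P_{T,U}$ depends only on $|T\cap U|\in\{0,\dots,m\}$. By
interpolation, $P_{T,U}=p(|T\cap U|)$ for a nonzero polynomial $p$ of some
degree $k\le m$. The rows
\[
  P_T=p\Bigl(\sum_{v\in T}x_v\Bigr),\qquad T\in\Omega_m,
\]
span $V$, which proves the degree bound.

For the dimension bound, let $\gamma$ be the leading coefficient of $p$.
Taking $k$ successive differences of $p$, with arbitrary real steps $\delta_i$
indexed by a $k$-element set $J$, gives
\begin{equation}
\label{eq:difference}
  \sum_{I\subseteq J}(-1)^{k-|I|}\,p\Bigl(z+\sum_{i\in I}\delta_i\Bigr)
  =k!\,\gamma\prod_{i\in J}\delta_i .
\end{equation}
Split $[n]$ into pairs $\{u_i,v_i\}$, $i\in[n/2]$. Given $J\subseteq[n/2]$ of
size $k$, choose $T\in\Omega_m$ that contains $v_i$ but not $u_i$ for each
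$i\in J$; this is possible as $k\le m\le n-k$. In~\eqref{eq:difference} put
$z=\sum_{v\in T}x_v$ and $\delta_i=x_{u_i}-x_{v_i}$. Up to sign, the term
indexed by $I$ is the row of $P$ for the set obtained from $T$ by replacing
$v_i$ with $u_i$ for all $i\in I$. Therefore $V$ contains
\[
  \chi_J=\prod_{i\in J}(x_{u_i}-x_{v_i}),
\]
which is nonzero because $\chi_J(T)=\pm1$. These $\binom{n/2}{k}$ functions
are pairwise orthogonal: if $i\in J\setminus J'$, then swapping $u_i$ and
$v_i$ permutes $\Omega_m$, negates $\chi_J$, and fixes $\chi_{J'}$.
\end{proof}

\subsection{Low-degree squares cannot certify a bound below $m/2$}

We write $(z)_a=z(z-1)\cdots(z-a+1)$, with $(z)_0=1$. For real $z$ and $z'$ we
have $(z)_a(z-a)_b=(z)_{a+b}$, as well as Vandermonde's identity
$(z+z')_s=\sum_{i=0}^s\binom si(z)_{s-i}(z')_i$. These two rules give all the
positivity we need.

\begin{lemma}
\label{lem:gram}
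Let $k$ and $m$ be integers with $0\le k\le m/4$, and let $r=m/2$. For all
real numbers $g_I$ indexed by the $k$-element subsets of $[m]$,
\[
  \sum_{I,J}g_Ig_J\,\frac{(r)_{|I\cup J|}}{(m)_{|I\cup J|}}\ge0 .
\]
\end{lemma}

\begin{proof}
For $0\le i\le k$ put $\lambda_i=(r)_{2k-i}(r)_i/(m)_{2k}$, which is positive
since $r\ge2k$. Let $s=|I\cap J|$ and $\ell=|I\cup J|$, so that $\ell+s=2k$.
Vandermonde's identity for $m-\ell=(r-\ell)+r$ gives
\begin{equation}
\label{eq:gram}
  \frac{(r)_\ell}{(m)_\ell}
  =\frac{(r)_\ell\,(m-\ell)_s}{(m)_{2k}}
  =\sum_{i=0}^s\binom si\frac{(r)_\ell\,(r-\ell)_{s-i}\,(r)_i}{(m)_{2k}}
  =\sum_{S\subseteq I\cap J}\lambda_{|S|}.
\end{equation}
So the sum in the statement equals
$\sum_{|S|\le k}\lambda_{|S|}\bigl(\sum_{I\supseteq S}g_I\bigr)^2$.
\end{proof}

For odd $m$, no set in $\Omega_m$ is a union of edges of a matching. The next
proof reaches this impossible case by interpolation.

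\begin{proposition}
\label{prop:sos}
Let $2\le m\le n/4$ and $0\le k\le m/4$, and let $M$ be a perfect matching. If
\begin{equation}
\label{eq:sos}
  c-|M\cap E[U]|=\sum_g g(U)^2\qquad\text{for all }U\in\Omega_m,
\end{equation}
where $g$ runs over finitely many functions of degree at most $k$, then
$c\ge m/2$.
\end{proposition}

\begin{proof}
Pick $2m$ edges of $M$. Let the \emph{blocks} $B_1,\dots,B_m$ be the first $m$
of these edges, and let the blocks $B_{m+1},\dots,B_{2m}$ be singletons, one
endpoint from each of the other $m$. From now on we consider only sets
$U\in\Omega_m$ that are unions of blocks. Let $y_i$ be the indicator of
$B_i\subseteq U$, and let $y_I=\prod_{i\in I}y_i$ for $I\subseteq[2m]$.

On these sets each $x_v$ equals $0$ or some $y_i$, so each $g$ is a linear
combination of the $y_I$ with $|I|\le k$. Multiplying $\sum_i|B_i|\,y_i=m$ by
$y_I$ gives
\[
  \Bigl(m-\sum_{i\in I}|B_i|\Bigr)y_I=\sum_{i\notin I}|B_i|\,y_{I\cup\{i\}} .
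\]
For $|I|<k$ the coefficient on the left is at least $m-2k>0$. Using this
relation repeatedly, we may write $g=\sum_{|I|=k}g_Iy_I$ with real
coefficients $g_I$.

For an integer $0\le t\le m/2$, form $U$ from $t$ of the edge blocks and
$m-2t$ of the singleton blocks, the two selections being uniform and
independent. Then $|U|=m$ and $|M\cap E[U]|=t$, and the expectation of $y_I$
is
\[
  q_I(t)=\frac{(t)_a}{(m)_a}\cdot\frac{(m-2t)_b}{(m)_b},
  \qquad\text{where }a=|I\cap[m]|\text{ and }b=|I\setminus[m]|.
\]
This is a polynomial in $t$ of degree $|I|$. Since $y_Iy_J=y_{I\cup J}$,
taking expectations in~\eqref{eq:sos} yields
\[
  c-t=\sum_g\ \sum_{|I|=|J|=k}g_Ig_J\,q_{I\cup J}(t).
\]
The two sides are polynomials of degree at most
$\max\{1,2k\}\le\lfloor m/2\rfloor$ that agree at $\lfloor m/2\rfloor+1$
points. Hence they also agree at $t=m/2$. There $m-2t=0$, so $q_{I\cup J}$
vanishes unless $I\cup J\subseteq[m]$, and we are left with
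\[
  c-\frac m2=\sum_g\ \sum_{\substack{I,J\subseteq[m]\\|I|=|J|=k}}
  g_Ig_J\,\frac{(m/2)_{|I\cup J|}}{(m)_{|I\cup J|}} .
\]
The right side is nonnegative by Lemma~\ref{lem:gram}.
\end{proof}

\subsection{The main theorem}

It remains to put the pieces together. \citet{Braun17} formalize the factor
$1-\varepsilon/(n-1)$ by the additive guarantee
\begin{equation}
\label{eq:additive}
  \sdp(F)\le\max f_F+\frac\varepsilon2\qquad\text{for all }F,
\end{equation}
while its literal meaning is
\begin{equation}
\label{eq:multiplicative}
  \Bigl(1-\frac{\varepsilon}{n-1}\Bigr)\sdp(F)\le\max f_F
  \qquad\text{for all }F.
\end{equation}
The following precise form of Theorems~\ref{thm:informal}
and~\ref{thm:intro} covers both.

\begin{theorem}[Main]
\label{thm:main}
Let $n\ge4$ be even and let $0\le\varepsilon<1$. If a symmetric SDP
formulation of $\PM(n)$ of size $d$ satisfies~\eqref{eq:additive}
or~\eqref{eq:multiplicative}, then $d\ge2^{n/32}$. In particular, this holds
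for $A_n$-coordinate-symmetric formulations.
\end{theorem}

\begin{proof}
Suppose first that $n\ge16$, and let $m$ be the largest odd integer with
$m\le n/4$. Then $m\ge3$ and $m>n/4-2\ge n/8$. Fix $U_0\in\Omega_m$ and put
$c=\sdp(E[U_0])$. As $m$ is odd, $\max f_{E[U_0]}=(m-1)/2$. Either guarantee
now gives $c<m/2$: the first because $\varepsilon<1$, the second because
$1-\varepsilon/(n-1)>(m-1)/m$.

Fix a perfect matching $M$ and take $V$ from Lemma~\ref{lem:sos}. The function
$U\mapsto c-|M\cap E[U]|$ is not constant, so $V\ne\{0\}$. Take $k\le m$ from
Lemma~\ref{lem:degree}. Since $c<m/2$, Proposition~\ref{prop:sos} forces
$k>m/4$. Thus $n/32<k\le n/4$. Write $N=n/2$. The binomial coefficients
$\binom Nj$ increase with $j$ up to $j=\lfloor n/4\rfloor$, and
$j=\lceil n/32\rceil$ satisfies $j\le k$ and $j\le n/8$. Therefore
\[
  d^2\ge\dim V\ge\binom Nk\ge\binom Nj\ge\Bigl(\frac Nj\Bigr)^j\ge4^{n/32},
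\]
which is the claim.

For $4\le n<16$ it suffices to show $d\ge2$. For $i\in\{2,3,4\}$ choose a
perfect matching $M_i$ containing the edge $e_i=\{1,i\}$. The affine function
$w^{\{e_i\}}$ is $1$ at $X^{M_i}$ and $0$ at the other two matrices. So the
three matrices are affinely independent, which is impossible if $d\le1$.
\end{proof}

\end{document}
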